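\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BK}{\mathbb K}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}[1]{\widetilde{#1}}
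\newcommand{\bs}{\backslash}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Co-periods and Symmetric Cube Root Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local co-period multiplicities of $\GL(2)$ against exceptional representations of the $n$-fold Kazhdan--Patterson covers, for all $n\geq3$ and in every residual characteristic. The answer is an explicit constant minus the $n$-th Frobenius--Schur indicator of the Jacquet--Langlands transfer. For $n=3$ this gives multiplicity one and an epsilon dichotomy governed by the symmetric cube root number, over every $p$-adic field. In particular we settle the case of supercuspidal representations at places above $3$, left open by Cai, Fan and She, and we remove the assumption that the field contains the cube roots of unity. For the dichotomy we construct theta series on covers of odd degree of quaternion algebras.
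\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $H$ be a closed subgroup of a $p$-adic group. In many cases a root number decides whether an irreducible representation of the larger group carries an $H$-invariant linear form. The models are the theorems of Tunnell and Waldspurger on toric periods \cite{Tun83,Wal85} and of Prasad on trilinear forms \cite{Pra90,Pra07}. In both, the form exists for exactly one of $\GL_2$ and its inner form, and the root number tells which.

Few laws of this kind are known for covering groups. The \emph{co-period} integrates an automorphic form on $\GL_r$ against two exceptional theta series on an $n$-fold cover. For $n=2$ it detects the pole of the symmetric square $L$-function \cite{BG92}, and its local theory is due to Kable, Kaplan and Yamana \cite{Kab01,Kap17,Yam17}. For $n=3$ and $r=2$, Ginzburg, Jiang and Rallis \cite{GJR01} showed that a non-zero co-period forces $L(1/2,\sigma,\Sym^3)\neq0$; see \cite{HJL23} for an application.

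The local theory for $n=3$ was taken up by Cai, Fan and She \cite{CFS25}. Let $F$ be a $p$-adic field containing $\mu_3$. They proved that the multiplicity of a generic representation $\sigma$ of $\GL_2(F)$ is $(1+\varepsilon(\sigma,\Sym^3))/2$, provided that $p\neq3$ or $\sigma$ is not supercuspidal. They predicted the same formula in the remaining case, where they noted that non-zero multiplicity forces $\varepsilon=1$. They also predicted an epsilon dichotomy and raised the question of covers of higher degree. We answer these local questions here.

Let $F$ be a finite extension of $\BQ_p$, let $G=\GL_2(F)$, and let $D$ be the quaternion division algebra over $F$. Fix $n\geq3$ and $c\in\BZ/n\BZ$, and put $d=n/\gcd(n,4c+1)$. For a $p$-adic field $L\supset\mu_n$, let $\Theta_L$ be the normalized exceptional representation of the $n$-fold Kazhdan--Patterson cover of $\GL_2(L)$ with parameter $c$ (see Subsection \ref{Exc}). We define representations $\Pi$ of $G$ and $\Pi^D$ of $D^\times$ in two situations.
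\begin{itemize}
\item \emph{The split case}: $\mu_n\subset F$. Put $\Pi=\Theta_F\otimes\Theta_F^\vee$. For odd $n$ put $\Pi^D=\Theta^D\otimes(\Theta^{D})^\vee$, where $\Theta^D$ is given by Theorem \ref{IntroTheta} below.
\item \emph{The non-split case}: $n$ is odd and $\mu_n$ lies in the norm one group $E^1$ of a quadratic field extension $E/F$. The cover of $\GL_2(E)$ then splits over $G$ and over $D^\times$. Let $\Pi$ and $\Pi^D$ be the restrictions of $\Theta_E$.
\end{itemize}
For $n=3$, every $F$ falls under exactly one of the two cases, with $E=F(\mu_3)$ in the second.

The central subgroup $F^{\times d}$ acts trivially on $\Pi$ and $\Pi^D$. So we only consider representations $\sigma$ of $G$ whose central character $\omega$ satisfies $\omega^d=1$. Let $\sigma^D$ be the Jacquet--Langlands transfer of $\sigma$ if $\sigma$ is square integrable, and put $\sigma^D=0$ for any other generic $\sigma$. Our first result is the dichotomy for cubic covers.

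\begin{thm}[Subsection \ref{Cubic}]\label{Main3}
Let $n=3$ and let $F$ be any finite extension of $\BQ_p$. For every irreducible generic $G$-representation $\sigma$ with $\omega^d=1$,
\[
\dim\Hom_G(\sigma\otimes\Pi,\BC)=\frac{1+\varepsilon(\sigma,\Sym^3)}2,\qquad
\dim\Hom_{D^\times}(\sigma^D\otimes\Pi^D,\BC)=\frac{1-\varepsilon(\sigma,\Sym^3)}2,
\]
where $\varepsilon(\sigma,\Sym^3)=\varepsilon(1/2,\sigma,\Sym^3)\in\{\pm1\}$.
\end{thm}

By Remark \ref{twist}, the first formula shows that the multiplicity formula of \cite[Theorem 1.1]{CFS25} holds at every place. Theorem \ref{Main3} is a consequence of our second result, which treats covers of any degree. Define the $n$-th \emph{Frobenius--Schur indicator}
\[
\nu_n(\sigma^D)=\int_{D^\times/F^\times}\tr\sigma^D(x^n)\,dx,
\]
where $dx$ has total mass one. Put $\kappa_L=\sum_{\zeta\in\mu_n}|1-\zeta|_L$ and
\begin{equation}\label{W}
W(\omega)=\begin{cases}
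\dfrac{\kappa_F^2}{4|n|_F}, & \text{split case, $n$ odd};\\[3mm]
\dfrac{\kappa_F^2-|4|_F}{4|n|_F}+\dfrac{|2|_F}{|n|_F}\cdot\mathbf 1_{\omega^{n/2}=1}, & \text{split case, $n$ even};\\[3mm]
\dfrac{\kappa_E}{2|n|_F}, & \text{non-split case}.
\end{cases}
\end{equation}
For example, $W=(n-1)^2/4$ in the split case when $n$ is odd and prime to $p$.

\begin{thm}[Subsection \ref{Mul} and Corollary \ref{splitD}]\label{MainN}
Let $n\geq3$, let $p$ be arbitrary, and let $\sigma$ be an irreducible $G$-representation with $\omega^d=1$. In both the split and the non-split case, the following hold.
\begin{enumerate}
\item If $\sigma$ is generic, then $\dim\Hom_G(\sigma\otimes\Pi,\BC)=W(\omega)-\nu_n(\sigma^D)$.
\item If $\sigma=\xi\circ\det$, then $\dim\Hom_G(\sigma\otimes\Pi,\BC)$ is $1$ if $\xi^n=1$ and $0$ otherwise.
\item If $\sigma$ is generic and $n$ is odd, then $\dim\Hom_{D^\times}(\sigma^D\otimes\Pi^D,\BC)=\nu_n(\sigma^D)$.
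\end{enumerate}
\end{thm}

Our third result supplies the representation $\Theta^D$. The covers involved are defined in Subsection \ref{Quat}.

\begin{thm}[Theorem \ref{ThetaD}]\label{IntroTheta}
Let $n$ be odd and $\mu_n\subset F$. The $n$-fold cover of $D^\times$ has an irreducible representation $\Theta^D$ whose character agrees with that of $\Theta_F$ on matching regular elements. Its dimension is $d|d|_F^{-1/2}|n|_F^{-3/2}$. When $d=1$, these representations are the ramified components of automorphic representations of covers of quaternion algebras over number fields.
\end{thm}

We give two applications. The first is a mass formula for the representations of root number $-1$ (Corollary \ref{mass}). The second extends the non-vanishing theorem \cite[Theorem 1.3]{CFS25} to places above $3$ (Corollary \ref{nonvan}). The Ichino--Ikeda type identity conjectured in \cite{CFS25} is not addressed here.

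We end with an outline of the proofs. For non-supercuspidal $\sigma$ we compute Jacquet modules, as in \cite{CFS25}. For supercuspidal $\sigma$ we use characters in place of their analysis of $K$-types. The multiplicity is the sum of a contribution from Whittaker functionals and an integral of characters over the elliptic set. To prove this we subtract principal series so as to make characters locally constant. This device is due to Prasad \cite{Pra90,Pra92}, and it was used for two-fold covers by Patel and Prasad \cite{Pat17,PP18}.

The main observation concerns the elliptic integral. By Flicker's correspondence \cite{Fli80,FK86}, the elliptic character of $\Pi$ is the density of the push-forward of Haar measure under the map $x\mapsto x^n$ on $D^\times$. The integral is therefore $-\nu_n(\sigma^D)$. Now $\nu_3(\sigma^D)$ is the trace of a $3$-cycle on the invariants of $\sigma^D\otimes\sigma^D\otimes\sigma^D$, and Prasad's theorem on trilinear forms turns this trace into a root number. (The classical indicator $\nu_2(\sigma^D)$ was studied by Prasad and Ramakrishnan \cite{PR95}.) Finally, we construct $\Theta^D$ by carrying out Flicker's comparison of trace formulas for a division algebra.

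\section{Local co-period}
In this section we prove Theorems \ref{Main3} and \ref{MainN}, except for the statements about $\Pi^D$ in the split case.

Let $Z,T,N,B$ be the usual subgroups of $G$, and put $Z_0=F^{\times d}\subset Z$. Let $\delta$ be the modulus character of $B$ and $I(\mu)$ the normalized principal series of $G$. Write $|\cdot|=|\cdot|_F$, and put $\Delta(\gamma)=|(\alpha-\alpha')^2/\alpha\alpha'|^{1/2}$ if $\gamma$ has eigenvalues $\alpha,\alpha'$. We write $m_H(V)=\dim\Hom_H(V,\BC)$ and $m=m_G$. The character of $\pi$ is denoted by $\ch_\pi$, and its Jacquet module and twisted Jacquet module by $\pi_N$ and $\pi_\psi$.

The regular elliptic classes of $G$ are identified with the non-central classes of $D^\times$. For a function $h$ on them which is invariant under $Z_0$, put
\[
\CE(h)=\frac12\sum_K\int_{K^\times/Z_0}\Delta(\gamma)^2h(\gamma)\,d\gamma .
\]
Here $K$ runs over the quadratic field extensions of $F$, and each measure has mass one. By the Weyl integration formula, $\CE(h)$ is the mean of $h$ over $D^\times/Z_0$. Since $\ch_\sigma=-\ch_{\sigma^D}$ on elliptic elements, a square integrable $\sigma$ with $\omega^d=1$ satisfies
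\begin{equation}\label{FS}
\CE\bigl(x\mapsto\ch_{\sigma^D}(x^n)\bigr)=\nu_n(\sigma^D)=-\CE\bigl(x\mapsto\ch_\sigma(x^n)\bigr).
\end{equation}
We use Harish-Chandra's basic results on characters also for covers (see \cite{FK86,Li12}): local integrability, the local expansion, and the formula for orbital integrals of supercuspidal coefficients.

\subsection{Metaplectic group}\label{Meta}
Assume $\mu_n\subset F$. Fix an embedding $\epsilon:\mu_n\to\BC^\times$, and let $(-,-)$ be the $n$-th Hilbert symbol. The cover $\wt G=G\times\mu_n$ is defined by Kubota's cocycle
\[
\beta(g,h)=\left(\frac{X(gh)}{X(g)},\frac{X(gh)}{X(h)\det g}\right)(\det g,\det h)^c,
\]
where $X(g)$ is the first non-zero entry in the bottom row of $g$. Put $s(g)=(g,1)$. A tilde denotes the preimage of a subgroup or a lift of an element. Unipotent subgroups have unique splittings. We have
\begin{equation}\label{comm}
\beta(\diag\{x,y\},\diag\{x',y'\})=(x,y')(xy,x'y')^c,\qquad [\tilde z,\tilde g]=(z,\det g)^{1+4c}\quad(z\in Z).
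\end{equation}
The centers of $\wt G$ and $\wt T$ are the preimages of $Z_0$ and $Z_0T^n$, and $s$ is a homomorphism on $Z_0T^n$. Also $[Z:Z_0]=d^2/|d|$. A representation is \emph{genuine} if $\mu_n$ acts through $\epsilon$. Unless stated otherwise, $s(Z_0)$ acts trivially on all representations of $\wt G$.

In the non-split case we apply these definitions to $E$ and add a subscript $E$. Let $x\mapsto\bar x$ be the conjugation of $E/F$, which inverts $\mu_n$. The Hilbert symbol of $E$ is Galois equivariant and $n$ is odd, so the symbol is trivial on $F^\times\times F^\times$. For the same reason $(g,\zeta)\mapsto(\bar g,\zeta^{-1})$ is an automorphism of $\wt G_E$. For $a\in F^\times$, let $\vartheta_a$ be this automorphism followed by conjugation by $\left(\begin{smallmatrix}0&a\\1&0\end{smallmatrix}\right)$. The fixed group of $\vartheta_a$ in $G_E$ is
\[
H_a=\left\{\begin{pmatrix}t&a\bar x\\x&\bar t\end{pmatrix}\in G_E\right\}\supset T_1=\{\diag\{t,\bar t\}\}\cong E^\times .
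\]
Each element of $H_a$ has a unique lift fixed by $\vartheta_a$. This gives a splitting $\iota_a:H_a\to\wt G_E$, which equals $s$ on $Z$ by \eqref{comm}. The group $\iota_1(H_1)$ is conjugate to $s(G)$ by $\left(\begin{smallmatrix}1&e\\1&\bar e\end{smallmatrix}\right)$, for any $e\in E\setminus F$. We identify $G$ with either of them, and $D^\times$ with $\iota_a(H_a)$ for a fixed $a\notin\Nm E^\times$. In this case $Z\cap E^{\times d}=Z_0$ and $[Z:Z_0]=d/|d|$.

\subsection{Preliminaries on exceptional representations}\label{Exc}
Assume $\mu_n\subset F$. Let $\chi$ be the genuine character of the center of $\wt T$ with $\chi\circ s=\delta^{1/2n}$. Let $\rho$ be the irreducible $\wt T$-representation with central character $\chi$. It has dimension $nd|nd|^{-1/2}$, and its character is supported on the center. By \cite[\S I.1--2]{KP84}, the normalized induction $P=\Ind_{\wt B}^{\wt G}\rho$ sits in an exact sequence
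\[
0\lra\wt{\St}\lra P\lra\Theta\lra0
\]
with $\wt\St$ and $\Theta=\Theta_F$ irreducible. Moreover $\Theta_N=\delta^{1/2}\rho^w$, where $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\Theta^\vee$ is the complex conjugate of $\Theta$.

\begin{remark}\label{twist}
A general exceptional character differs from $\chi$ by a character of $Z_0T^n$ which is trivial on all $\diag\{x^n,x^{-n}\}$. As $n/d$ is odd, these elements form the kernel of $\det$ on $Z_0T^n$. So every exceptional representation is a twist of $\Theta$, and the product $\sigma_+\otimes\sigma_-$ of \cite{CFS25} is $\Pi\otimes\xi\circ\det$ for some $\xi$. The normalization made there says that $\xi^3=1$. Twisting $\sigma$ by such a $\xi$ does not change its symmetric cube.
\end{remark}

\subsubsection{Characters}
For $x\in G$ with $x^n$ regular, the metaplectic correspondence uses a conjugation-equivariant lift $x^*=\pm s(x)^n$ of $x^n$. The sign is $+$ for odd $n$, and $x^*=s(x^n)$ for diagonal $x$. The coset $x^*s(Z_0)$ depends only on $xZ$. Put $b=d|nd|^{-1/2}$. For a class function $h$ on $G/Z$ and regular $\gamma$, define
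\begin{equation}\label{sharp}
h^\sharp(\tilde\gamma)=\frac b{\Delta(\gamma)}\sum_x\epsilon(\zeta_x)\Delta(x)h(x),
\end{equation}
where $x$ runs over the elements of $G/Z$ such that $\tilde\gamma\in\zeta_x\,x^*s(Z_0)$ for some $\zeta_x\in\mu_n$.

\begin{thm}[Flicker, Flicker--Kazhdan]\label{Fli}
We have $\ch_\Theta=1^\sharp$ and $\ch_P=\ch_{I(\delta^{1/2})}^\sharp$. For each irreducible supercuspidal representation $\tau$ of $G/Z$ there is an irreducible genuine supercuspidal representation $\tilde\tau$ with $\ch_{\tilde\tau}=\ch_\tau^\sharp$.
\end{thm}

Indeed, for any $p$, each irreducible square integrable representation of $G/Z$ has an irreducible lift with character \eqref{sharp}; see \cite[\S5]{Fli80}, \cite[Theorem 26.1]{FK86} and also \cite{Zou23}. Casselman's theorem on characters and Jacquet modules shows that supercuspidal representations have supercuspidal lifts, and that $\St$ lifts to $\wt\St$. The identity for $P$ is the formula for an induced character, and the one for $\Theta$ follows by subtraction.

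\begin{lem}\label{power}
For a quadratic field extension $K/F$, the map $x\mapsto x^n$ from $K^\times/Z$ to $K^\times/Z_0$ is injective, and its image has index $b^2$. Consequently
\[
\CE(h\,|\ch_\Theta|^2)=\CE\bigl(x\mapsto h(x^n)\bigr)
\]
for every bounded $h$.
\end{lem}
\begin{proof}
Suppose $x^n\in Z_0$ and $x\notin Z$. The quotient of $x$ by its conjugate lies in $\mu_n\subset F$ and has norm one, so it is $-1$. Thus $n$ is even, $\alpha=x^2$ is a non-square in $F$, and $\alpha^{n/2}=y^d$ for some $y\in F^\times$. As $n/d$ is odd, $d$ is even, and $\alpha^{n/d}y^{-2}\in\mu_{d/2}\subset F^{\times2}$. So $\alpha$ is a square, a contradiction.

For the measures of mass one, the map has Jacobian $|n|/[Z:Z_0]=b^{-2}$. This gives the index. By Theorem \ref{Fli}, $\Delta^2|\ch_\Theta|^2$ vanishes off the image and equals $b^2\Delta(x)^2$ at $x^n$. The last formula follows by a change of variable.
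\end{proof}

\subsubsection{Twisted Jacquet module}
For $z\in Z$ let $\eta_z(y)=\epsilon((z,y))^{1+4c}$, a character of $F^\times$. If $\eta_z^2=1$, let $K_z$ be the associated quadratic \'etale algebra and $K_z^1\subset\SL_2(F)$ its norm one torus. For $\pi$ of finite length put $t_\pi(\tilde z)=\tr(\tilde z\mid\pi_\psi)$, and extend this by linearity. For $z=1$, the next lemma is the method of \cite[\S I.5]{KP84}.

\begin{lem}\label{germ}
Let $\pi$ be a linear combination of genuine representations of finite length. If $\eta_z^2\neq1$, then $t_\pi(\tilde z)=0$. If $\eta_z^2=1$, then
\[
|t_\pi(\tilde z)|=\tfrac12\lim_{h\to1,\ h\in K_z^1}\Delta(h)\,|\ch_\pi(\tilde z\tilde h)|.
\]
\end{lem}
\begin{proof}
Conjugation by the scalar $y$ preserves $\pi_\psi$ and multiplies the operator $\tilde z$ by $\eta_z(y)^{\pm2}$. This proves the first claim.

Let $\eta_z^2=1$ and $\psi_y=\psi(y\,\cdot)$. By \eqref{comm}, $\tilde z$ commutes with $\wt{\SL}_2(F)$, and $\tr(\tilde z\mid\pi_{\psi_y})=\eta_z(y)t_\pi(\tilde z)$. The eigenspaces of $\tilde z$ are representations of $\wt\SL_2(F)$ of finite length. In the local character expansion of such a representation, the coefficient of the regular nilpotent orbit $O_y$ is the dimension of the $\psi_y$-twisted Jacquet module. This is the theorem of M\oe glin and Waldspurger, extended to covers in \cite{Pat15}. Summing over the eigenspaces, we get for small $Y\in\mathfrak{sl}_2(F)$
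\[
\ch_\pi(\tilde z\exp Y)=c_0+t_\pi(\tilde z)J(Y),\qquad J=\sum_{y\in F^\times/F^{\times2}}\eta_z(y)\,\widehat\mu_{O_y}.
\]
The function $J$ can be computed on the linear group $\SL_2(F)$. If $\eta_z=1$, it is the germ of the character of a principal series. Otherwise it is the germ of the difference of the two constituents of the principal series induced from $\eta_z$. In both cases $\Delta|J|=2$ on $K_z^1$ near $1$, by \cite[\S2]{LL79} in the second case.
\end{proof}

Put $\Wh=\Theta_\psi\otimes(\Theta^\vee)_{\bar\psi}$ in the split case. In the non-split case put $\Wh=(\Theta_E)_{\psi_E}$, where $\psi_E$ is a non-trivial character of $E$ trivial on $F$.

\begin{prop}\label{Whit}
If $\omega^d=1$, then $m_Z(\omega\otimes\Wh)=W(\omega)$.
\end{prop}
\begin{proof}
In the split case, $m_Z(\omega\otimes\Wh)$ is the mean of $\omega(z)|t_\Theta(\tilde z)|^2$ over $Z/Z_0$. We apply Lemma \ref{germ} and Theorem \ref{Fli}. For $z=1$ and $h=\diag\{t^n,t^{-n}\}$, the terms of \eqref{sharp} are $x=\diag\{\zeta t,t^{-1}\}$ with $\zeta\in\mu_n$. They all have the same $x^*$, so $t_\Theta(1)=b\kappa_F/2$.

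If $n$ is odd, no other class $z$ has $\eta_z^2=1$. If $n$ is even, the other such classes are $z=\alpha^{n/2}$, where $\alpha$ runs over the non-trivial square classes, and $K_z=F(\sqrt\alpha)$. By Lemma \ref{power} the sum \eqref{sharp} then has a single term $x$, which tends to $\sqrt\alpha$. As $\Delta(\sqrt\alpha)=|2|$, we get $|t_\Theta(\tilde z)|=b|2|/2$. Since $b^2/[Z:Z_0]=|n|^{-1}$, the mean is
\[
\frac1{4|n|}\Bigl(\kappa_F^2+|4|\sum_{\alpha\neq1}\omega(\alpha)^{n/2}\Bigr),
\]
where the sum is omitted for odd $n$. This is \eqref{W}, because $[F^\times:F^{\times2}]=4/|2|$.

In the non-split case, the same computation over $E$ shows that the character of $\Wh$ vanishes on $Z\setminus Z_0$, and that $\dim\Wh=b_E\kappa_E/2$ with $b_E=d/|nd|$. Now divide by $[Z:Z_0]=d/|d|$.
\end{proof}

\subsubsection{Finite virtual representations}
Call a complex linear combination $R$ of representations of finite length \emph{finite} if $\ch_R$ extends to a locally constant function on the whole group. It suffices to check this near $\wt Z$, because every singular conjugacy class has a point of $\wt Z$ in its closure. For example, let $\sigma$ be a generic $G$-representation and $I$ a principal series with the same central character. Then $\sigma-I$ is finite, by the local character expansion.

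\begin{lem}\label{approx}
There are supercuspidal representations $\tau_j$ of $G/Z$ and scalars $\lambda,\lambda_j$ such that $R=\Theta-\lambda P-\sum_j\lambda_j\tilde\tau_j$ is finite. For odd $n$ no $\tau_j$ is needed.
\end{lem}
\begin{proof}
Suppose first that $n$ is even. The group $D^\times/Z$ has finitely many classes of elements of order two. Consider a linear combination of the evaluations at these classes which kills all irreducible characters of degree greater than one. It is an invariant measure with finitely many non-zero Fourier coefficients, so it is a locally constant function. Its support has measure zero, so it vanishes. Hence, on these classes, the function $1$ is a combination of characters of degree greater than one. We may therefore choose $h=1-\sum_j\lambda_j\ch_{\tau_j}$ vanishing at the elliptic elements of order two of $G/Z$, and hence near them. For odd $n$ take $h=1$.

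Let $z\in Z\setminus Z_0$. We claim that $h^\sharp$ and $\ch_P$ vanish near $\tilde z$. Suppose that $\gamma_i\to z$ and $\gamma_i\in x_i^nZ_0$. After conjugating and passing to a subsequence, the $x_i$ lie in one maximal torus and converge modulo $Z$ to some $x_0$ with $z\in x_0^nZ_0$. If $x_0$ were split or central, we would have $x_0^n\in Z^n\subset Z_0$. So $x_0$ is elliptic, and as in Lemma \ref{power} it has order two and $n$ is even. Both $h$ and $\ch_{I(\delta^{1/2})}$ vanish near $x_0$, which proves the claim.

Near $1$, the local expansion of $h^\sharp$ is a constant plus a multiple of the regular nilpotent term. The regular term of $\ch_P$ is non-zero, so a suitable $\lambda$ cancels it.
\end{proof}

\begin{lem}\label{trace}
Let $\pi$ be an irreducible supercuspidal representation of $\wt G$, let $V$ be of finite length, and let $R=\sum_i\lambda_i\pi_i$ be finite. Assume that $\mu_n$ acts trivially on each $\pi\otimes\pi_i\otimes V$, and that each $m(\pi\otimes\pi_i\otimes V)$ is finite. Then
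\[
\sum_i\lambda_i\,m(\pi\otimes\pi_i\otimes V)=\CE(\ch_\pi\,\ch_R\,\ch_V).
\]
In the non-split case the same holds with $V$ omitted, $R$ a finite combination of $\wt G_E$-representations, and $\pi$ either a supercuspidal representation of $G$ or an irreducible representation of $D^\times$.
\end{lem}
\begin{proof}
Let $f(g)=\deg(\pi)\langle\pi(g)v,v^\vee\rangle$, where $\deg(\pi)$ is the formal degree and $\langle v,v^\vee\rangle=1$. The operator $A_i=\int_{G/Z_0}f(g)(\pi_i\otimes V)(g)\,dg$ is an idempotent of rank $m(\pi\otimes\pi_i\otimes V)$. Let $U$ be a small compact open subgroup, with projector $e_U$. The image of $A_i$ lies in $\pi_i^U\otimes V$. Taking the trace on this space gives
\[
m(\pi\otimes\pi_i\otimes V)=\tr\bigl((e_U\otimes1)A_i\bigr)=\int_{G/Z_0}f(g)\tr\bigl(e_U\pi_i(g)\bigr)\ch_V(g)\,dg .
\]
Now $\sum_i\lambda_i\tr(e_U\pi_i(g))$ is the mean of $\ch_R$ over $Ug$. For small $U$ it equals $\ch_R(g)$ on the support of $f$. The orbital integrals of $f$ vanish on the regular split set and give $\ch_\pi$ on the elliptic set. So the Weyl integration formula gives the result. In the non-split case, take $U$ open in $\wt G_E$.
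\end{proof}

\subsection{Multiplicity formula of co-periods}\label{Mul}
\subsubsection{Non-supercuspidal case}
In both cases there is an exact sequence of $T$-modules
\begin{equation}\label{Jac}
0\lra\ind_Z^T\Wh\lra\Pi_N\lra Q\lra0,
\end{equation}
where $\ind$ denotes compact induction. Here $Q=\Theta_N\otimes(\Theta^\vee)_N$ in the split case, and $Q=(\Theta_E)_{N_E}$ in the non-split case. To see this, view $\Pi$ as a sheaf on the character group of $N\times N$, respectively $N_E$, as in \cite{BZ76}. Then $\Pi_N$ is its restriction to the line of characters trivial on $N$. On this line $T$ has two orbits: the origin, and an open orbit with stabilizer $Z$. (For the split case see also \cite{CFS25}.) The module $Q$ is finite dimensional, and all its exponents have absolute value $\delta^{1-1/n}$.

\begin{prop}\label{nsc}
Let $I(\mu)$ be a principal series, possibly reducible, with central character $\omega$ and $\omega^d=1$. Then $m(I(\mu)\otimes\Pi)=W(\omega)$. If $\xi^{2d}=1$, then
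\[
m\bigl((\St\otimes\xi)\otimes\Pi\bigr)+m(\xi\circ\det\otimes\,\Pi)=W(\xi^2).
\]
\end{prop}
\begin{proof}
We work with smooth representations of $G/Z_0$ and $T/Z_0$. Both categories have cohomological dimension one, and
\[
\Ext^i(\Pi,I(\mu))=\Ext^i(\Pi_N,\delta^{1/2}\mu).
\]
The first term of \eqref{Jac} is projective. Hence $\Ext^1(\Pi,I(\mu))=0$ whenever $|\mu|\neq\delta^{1/2-1/n}$. Since $0<\frac12-\frac1n<\frac12$, every irreducible non-supercuspidal $\tau$ is a quotient of such an $I(\mu)$. As $\Ext^1(\Pi,-)$ is right exact, $\Ext^1(\Pi,\tau)=0$ for all these $\tau$. It follows that $\Ext^1(\Pi,I(\mu))=0$ for all $\mu$, and that $\Hom(\Pi,-)$ is exact on subquotients of principal series.

The spaces $\Hom(Q,\delta^{1/2}\mu)$ and $\Ext^1(Q,\delta^{1/2}\mu)$ have the same dimension, because $Q$ is finite dimensional and $T/Z_0$ has split rank one. So \eqref{Jac} gives $\dim\Hom(\Pi,I(\mu))=\dim\Hom_Z(\Wh,\mu)$. Both claims now follow from Proposition \ref{Whit}, applied after replacing $I(\mu)$ by its dual.
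\end{proof}

We have $\nu_n(\xi\circ\Nrd)=\mathbf 1_{\xi^n=1}$. Thus Theorem \ref{MainN}(1) for non-supercuspidal $\sigma$ follows from Theorem \ref{MainN}(2). In the split case (2) is immediate. The multiplicity is non-zero, and then equal to one, exactly when $\Theta\otimes\xi\circ\det\cong\Theta$. This means that $\xi\circ\det$ is trivial on $Z_0T^n$, that is, $\xi^n=1$. The non-split case of (2) is Proposition \ref{onedim} below.

\subsubsection{Supercuspidal case: split}
\begin{prop}\label{scsplit}
In the split case, $m(\sigma\otimes\Pi)=W(\omega)-\nu_n(\sigma^D)$ for supercuspidal $\sigma$.
\end{prop}
\begin{proof}
Let $\pi_1,\pi_2$ be $\wt G$-representations of finite length, one of them supercuspidal, and let $\rho'$ be a finite dimensional $\wt T$-representation. Assume that $\mu_n$ acts trivially on their product. The argument for \eqref{Jac} gives $(\pi_1\otimes\pi_2)_N=\ind_{\wt Z}^{\wt T}(\pi_{1,\psi}\otimes\pi_{2,\bar\psi})$. By Frobenius reciprocity,
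\begin{equation}\label{PS}
m(\pi_1\otimes\pi_2\otimes\Ind\rho')=m_Z(\pi_{1,\psi}\otimes\pi_{2,\bar\psi}\otimes\rho').
\end{equation}
The functor $\Hom_G(\sigma\otimes-,\BC)$ is exact, and $\Theta^\vee\subset P^\vee$. So for genuine $\pi$ of finite length, the following quantity is well defined and additive in $\pi$:
\[
e(\pi)=m(\sigma\otimes\pi\otimes\Theta^\vee)-m_Z\bigl(\omega\otimes\pi_\psi\otimes(\Theta^\vee)_{\bar\psi}\bigr)-\CE(\ch_\sigma\,\ch_\pi\,\ch_{\Theta^\vee}).
\]
We check that $e$ vanishes in three cases.
\begin{itemize}
\item For $\pi=P$ the elliptic term is zero. The $\wt Z$-modules $P_\psi\cong\rho^w$ and $\rho$ have the same character. So $e(P)=0$ by \eqref{PS}.
\item Let $\pi$ be supercuspidal, and let $I$ be a principal series of $G$ with central character $\omega$. By \eqref{PS}, the middle term of $e(\pi)$ is $m(I\otimes\pi\otimes\Theta^\vee)$. Lemma \ref{trace}, applied to $\pi$ and $R=\sigma-I$, gives $e(\pi)=0$.
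\item If $R$ is finite, then $t_R=0$ by Lemma \ref{germ}, so the middle term of $e(R)$ is zero. Lemma \ref{trace}, applied to $\sigma$ and $R$, gives $e(R)=0$.
\end{itemize}
By Lemma \ref{approx}, $e(\Theta)=0$. Its middle term is $W(\omega)$ by Proposition \ref{Whit}. By Lemma \ref{power} and \eqref{FS}, $\CE(\ch_\sigma|\ch_\Theta|^2)=-\nu_n(\sigma^D)$.
\end{proof}

\subsubsection{Supercuspidal case: non-split}
From here to the end of Subsection \ref{Mul} we are in the non-split case, and $\rho$, $P$, $\Theta$ refer to $E$. Note that $\Delta_E=\Delta^2$ on $H_a$.

\begin{lem}\label{descent}
Let $\gamma\in H_a$ generate a quadratic field $K$ over $F$. For a class function $h$ on $G_E/Z_E$,
\[
h^\sharp(\iota_a\gamma)=\frac{b_E}{\Delta(\gamma)^2}\sum_{x\in K^\times/Z,\ x^n\in\gamma Z_0}\Delta(x)^2h(x).
\]
In particular $h^\sharp$ takes the same value on matching elements of $G$ and $D^\times$. Moreover $\CE(h'\,\ch_\Theta)=\CE(x\mapsto h'(x^n))$ for every bounded $h'$.
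\end{lem}
\begin{proof}
Let $S$ be the $F$-torus with $S(F)=K^\times/Z$. Each $x$ in \eqref{sharp} lies in $S(E)$ and satisfies $x^n\in S(F)$. So $y=\bar x/x$ is an $n$-torsion point of $S(E)$. All such points are defined over $F$. Indeed, $S(E)[n]$ is trivial if $K\not\cong E$, and it is $\mu_n\subset E^1=S(F)$ if $K\cong E$. Thus $y=\bar y=y^{-1}$, so $y=1$ and $x\in K^\times/Z$. Then $z=\gamma x^{-n}$ lies in $K^\times\cap E^{\times d}=Z_0$, and $\iota_a(\gamma)=\iota_a(x)^n\iota_a(z)=x^*s(z)$. This proves the formula. The last claim follows because $x\mapsto x^n$ has Jacobian $|n|/[Z:Z_0]=b_E^{-1}$.
\end{proof}

The $H_a$-orbit of the base point of $B_E\bs G_E$ is open, with stabilizer $T_1$. It is the whole space if $a$ is not a norm. For $a=1$ its complement is a closed orbit, which contributes to $P|_G$ the quotient induced from $\delta_E^{1/2}\rho|_T$ without normalization.

The element $\diag\{t,\bar t\}$ lies in $E^{\times d}T_E^n$ exactly when $t\in Z_0E^{\times n}$. On this subgroup $\iota_a=s$ and $\chi\circ s=1$. Its index in $E^\times$ is $nd/|nd|=\dim\rho$. Comparing characters, we find that for every $a$
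\begin{equation}\label{reg}
\rho\circ\iota_a|_{T_1}\ \text{is the regular representation of }E^\times/Z_0E^{\times n}.
\end{equation}

\begin{prop}\label{scnonsplit}
In the non-split case, $m_{D^\times}(\sigma^D\otimes\Pi^D)=\nu_n(\sigma^D)$ for every square integrable $\sigma$. If $\sigma$ is supercuspidal, then $m(\sigma\otimes\Pi)=W(\omega)-\nu_n(\sigma^D)$.
\end{prop}
\begin{proof}
For $\pi$ a combination of $P$ and $\Theta$, put
\begin{align*}
e_1(\pi)&=m_{D^\times}(\sigma^D\otimes\pi)-\CE(\ch_{\sigma^D}\ch_\pi),\\
e_2(\pi)&=m(\sigma\otimes\pi)+m_{D^\times}(\sigma^D\otimes\pi)-m_Z(\omega\otimes\pi_{\psi_E}),
\end{align*}
where $e_2$ is considered only for supercuspidal $\sigma$.

Take $\pi=P$. By the orbit decomposition, $m_{D^\times}(\sigma^D\otimes P)=m_{T_1}(\sigma^D\otimes\rho)$, and $m(\sigma\otimes P)=m_{T_1}(\sigma\otimes\rho)$ for supercuspidal $\sigma$. These numbers are finite, hence so are those for $\Theta$. The character $\ch_P$ equals $2\ch_\rho/\Delta^2$ on $T_1$ and vanishes on the other tori of $D^\times$. So $e_1(P)=0$. By \cite{Tun83,Wal85}, a character of $E^\times$ restricting to $\omega$ occurs in exactly one of $\sigma$ and $\sigma^D$, with multiplicity one. Together with \eqref{reg}, this gives $e_2(P)=0$.

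Now take the finite combination $R=\Theta-\lambda P$ of Lemma \ref{approx}. Lemma \ref{trace} gives $e_1(R)=0$. By Lemmas \ref{trace} and \ref{descent}, the first two terms of $e_2(R)$ cancel. The third vanishes by Lemma \ref{germ}.

Hence $e_1(\Theta)=e_2(\Theta)=0$. We conclude by Lemma \ref{descent}, \eqref{FS} and Proposition \ref{Whit}.
\end{proof}

\subsubsection{One-dimensional representations: non-split}
\begin{prop}\label{onedim}
In the non-split case, let $\xi^{2d}=1$. Then $m(\xi\circ\det\otimes\,\Pi)=\mathbf 1_{\xi^n=1}$.
\end{prop}
\begin{proof}
We show that $m_a=m_{H_a}(\xi\circ\det\otimes\,\Theta)$ is the same for $a=1$ and for a non-norm $a$. Proposition \ref{scnonsplit} then gives its value.

The closed orbit carries no $(H_1,\xi^{-1}\circ\det)$-equivariant functional, either for $P$ or for $\Ind\rho^w$. Indeed, the exponents there are $\delta^{1\pm1/n}$, and the exponent $\delta$ would be needed. So $\Hom_{H_a}(\xi\circ\det\otimes P,\BC)$ embeds in $\Hom_{T_1}(\xi\circ\Nm\otimes\rho,\BC)$. By \eqref{reg}, the latter space has dimension at most one, independently of $a$. We may assume that it has a generator $\ell_a$.

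\emph{The functional.} Define a $\rho^\vee$-valued function on the open orbit by
\[
\phi_a(p\,\iota_a(h))=\delta_E^{1/2}(p)\,\xi(\det h)\,\rho^\vee(p)\ell_a,\qquad p\in\wt B_E,\ h\in H_a .
\]
Let $u_+(x)$ and $u_-(x)$ be the upper and lower unipotent elements of $\wt G_E$ with entry $x$. For $x\in E$ put $y=1-a\Nm(x)$. When $y\neq0$, the element
\[
g_x=u_+(a\bar x)\,s(\diag\{y,1\})\,u_-(x)
\]
lies over $\left(\begin{smallmatrix}1&a\bar x\\x&1\end{smallmatrix}\right)\in H_a$. Hence, for some root of unity $\zeta(x)$,
\begin{equation}\label{phi}
\phi_a(u_-(x))=\zeta(x)\,\xi(y)|y|^{-1}\,\ell_a\circ\rho(s(\diag\{y,1\})).
\end{equation}
This has size $|y|^{1/n-1}$ near the closed orbit, so $\phi_a$ is integrable. It defines a generator of $\Hom_{H_a}(\xi\circ\det\otimes P,\BC)$.

Suppose $y\in F^{\times n}$. Then $\vartheta_a(g_x)=u_-(x)s(\diag\{1,y\})u_+(a\bar x)$. The cocycle $\beta$ is trivial on all the products in this expression and in $g_x$, because $(x,y)=1$. So $\vartheta_a(g_x)=g_x$ and $\zeta(x)=1$.

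Conjugating $u_-(x)$ by $\diag\{t,\bar t\}$ replaces $x$ by $x\bar t/t$. By \eqref{comm}, it multiplies \eqref{phi} by $\epsilon((y,\bar t))^{\pm1}$. This character of $t$ is trivial exactly when $y\in F^{\times n}$. Therefore
\begin{equation}\label{avg}
\int_{E^1}\phi_a(u_-(ex))\,de=\mathbf 1_{F^{\times n}}(y)\,\xi(y)|y|^{1/n-1}\,\ell_a .
\end{equation}

\emph{The intertwining operator.} The standard intertwining operator $M$ on $P^\vee$ has kernel $\Theta^\vee$. It is given by $M\phi(g)=\int_E\phi(wu_+(x)g)\,dx$, regularized as follows. Let $r\to\infty$ through the integral powers of $|\varpi|_E^{n}$, where $\varpi$ is a uniformizer of $F$. For large $r$ the integral over $|x|_E\leq r$ has the form $A+A'r^{1/n}$, and $M\phi(g)=A$.

The operator $M$ extends to distribution vectors, and $m_a=1$ if and only if $M\phi_a=0$. The vector $M\phi_a$ is equivariant under $H_a$. By what we said about the closed orbit, it vanishes if and only if its value at the point $w^{-1}$ of the open orbit does. Now $\phi_a$ is the sum of a smooth vector and an integrable function which vanishes near that point. So $M\phi_a(w^{-1})$ is the regularized integral of $\phi_a(u_-(x))$ over $E$.

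Let $\eta$ be the quadratic character attached to $E/F$. The push-forward of $dx$ under $x\mapsto y$ is a positive multiple of $(1+\eta(a)\eta(1-y))\,dy$. By \eqref{avg}, $M\phi_a(w^{-1})$ is a positive multiple of $\ell_a$ times the constant term in $r$ of
\[
\int_{y\in F^{\times n},\ |y|\leq|a|r}\bigl(1+\eta(a)\eta(1-y)\bigr)\,\xi(y)|y|^{1/n-1}\,dy .
\]
The part coming from the summand $1$ is homogeneous of degree $1/n$ in $r$, so it has no constant term. In the other part, changing $|a|$ only adds a homogeneous term. So the constant term is $\eta(a)$ times a number independent of $a$. Whether it vanishes is therefore independent of $a$.
\end{proof}

\subsection{The cubic case}\label{Cubic}
\begin{proof}[Proof of Theorem \ref{Main3} from Theorem \ref{MainN}]
Let $n=3$. In the split case $\kappa_F=2|3|^{1/2}$, and in the non-split case $\kappa_E=2|3|$. So $W=1$ in both, and it remains to show that
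\begin{equation}\label{nu3}
\nu_3(\sigma^D)=\frac{1-\varepsilon(\sigma,\Sym^3)}2 .
\end{equation}
The parameter of $\sigma\times\sigma\times\sigma$ is the sum of the symmetric cube and two copies of the parameter of $\sigma\otimes\omega$. The latter has trivial determinant, since $\omega^3=1$, so its root number is $\pm1$. Hence $\varepsilon(\sigma\times\sigma\times\sigma)=\varepsilon(\sigma,\Sym^3)$.

By Prasad's theorem (\cite{Pra90}, completed for $p=2$ in \cite{Pra07}), the space $U$ of $D^\times$-invariants in $(\sigma^D)^{\otimes3}$ has dimension $(1-\varepsilon(\sigma\times\sigma\times\sigma))/2\leq1$. This includes the case $\sigma^D=0$. Let $C$ be the cyclic permutation of the three factors. Then $\tr(C\circ\sigma^D(x)^{\otimes3})=\tr\sigma^D(x^3)$, and integrating over $x$ gives $\nu_3(\sigma^D)=\tr(C\mid U)$. The whole symmetric group $S_3$ acts on $U$, and every character of $S_3$ is trivial on $3$-cycles. So $\tr(C\mid U)=\dim U$, which is \eqref{nu3}.
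\end{proof}

\section{Global co-period}
In this section we construct theta series on quaternion algebras. This completes the proofs of the local theorems. We then give the applications. Throughout, $n$ is odd and all fields contain $\mu_n$.

\subsection{Theta series on quaternion algebras}\label{Quat}
Let $A$ be a quaternion algebra over a local field $F$, and fix a quadratic \'etale algebra $K$ which splits it. Let $\wt A^\times$ be the preimage of $A^\times$ in the cover of $\GL_2(K)$. (If $K=F\times F$, that cover is the quotient of $\wt G\times\wt G$ in which the two copies of $\mu_n$ are identified.) We embed $\mu_n$ in $\wt A^\times$ by $\zeta\mapsto\zeta^2$. On $F^\times\times F^\times$ the Hilbert symbol of $K$ is the square of that of $F$, so for $A=M_2(F)$ we recover $\wt G$. For $x\in A^\times$, let $x^*$ be the $n$-th power of any lift of $x$.

Define a genuine class function $\theta$ on $\wt D^\times$ by
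\[
\theta(\zeta x^*s(z))=\epsilon(\zeta)\,b\,\frac{\Delta(x)}{\Delta(x^n)}\qquad(\zeta\in\mu_n,\ x\in D^\times,\ z\in Z_0),
\]
and by zero elsewhere. By Theorem \ref{Fli}, it agrees with $\ch_\Theta$ on matching elements. If $\lambda$ is the ratio of the eigenvalues of $x$, then $\Delta(x^n)/\Delta(x)=\prod_{\zeta\neq1}|\lambda-\zeta|$. This is locally constant and nowhere zero on $D^\times$, and it equals $|n|$ at $1$. The map $x\mapsto x^n$ from $D^\times/Z$ to $D^\times/Z_0$ is thus a local homeomorphism, and it is injective by Lemma \ref{power}. So $\theta$ is well defined and locally constant. We have $\theta(1)=b/|n|>0$, and $\CE(|\theta|^2)=1$ by Lemma \ref{power}.

When $d=1$ we divide all covers by $s(Z)$ and view them as covers of adjoint groups. Let $k\supset\mu_n$ be a number field with adele ring $\BA$, and let $\BD$ be a quaternion division algebra over $k$, split by a quadratic extension $\BK$. Put $H=\BD^\times/k^\times$, viewed as an algebraic group, and $H_v=H(k_v)$. Let $\wt H(\BA)$ be the preimage of $H(\BA)$ in the cover of $\PGL_2(\BA_{\BK})$. It contains $H(k)$. At a complex place, let $\Theta_v=I(\delta^{1/2n})$.

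\begin{thm}\label{ThetaD}
The function $\theta$ is the character of an irreducible representation $\Theta^D$ of $\wt D^\times$. Suppose $d=1$, and put $\Theta_v=\Theta^{\BD_v}$ at the places where $\BD$ ramifies and $\Theta_v=\Theta_{k_v}$ at the other finite places. Then $\otimes_v\Theta_v$ occurs in $L^2(H(k)\bs\wt H(\BA))$ with multiplicity one.
\end{thm}
\begin{proof}
Assume first that $d=1$, so that $b=|n|^{-1/2}$. Any $(F,K,D)$ is the localization of some $(k,\BK,\BD)$. Put $\theta_v=\theta$ at the ramified places and $\theta_v=\ch_{\Theta_v}$ at the others. Then $\theta_v=1^\sharp$ for all $v$. At a complex place this holds because $\Delta(\diag\{t,1\})=\|t\|+\|t\|^{-1}-(t+\bar t)/\|t\|$, with $\|\cdot\|$ the usual absolute value, and the last term disappears on summing over $t\mu_n$.

\emph{Step 1: transfer.} Let $\tilde f_v\in C_c^\infty(\wt H_v)$ be anti-genuine. Say that $f_v\in C_c^\infty(H_v)$ \emph{matches} it if the orbital integrals satisfy
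\begin{equation}\label{match}
\Delta(x)\,O_x(f_v)=|n|_v^{1/2}\,\Delta(x^n)\,O_{x^*}(\tilde f_v)
\end{equation}
whenever $x^n$ is regular semisimple. A matching function always exists. At a ramified place take
\[
f_v(x)=|n|_v^{1/2}\,\frac{\Delta(x^n)}{\Delta(x)}\,\tilde f_v(x^*).
\]
At a split place, multiply the same expression by a smooth class function which is $1$ near the unipotent set and has small support. On that support $x\mapsto x^n$ is an equivariant open embedding, so the product lies in $C_c^\infty(H_v)$. What remains of the right side of \eqref{match} is a smooth, Weyl invariant function with compact support in $S\setminus\{1\}$, for each maximal torus $S$. (At a point $x\neq1$ with $x^n=1$ the torus is split, and the normalized orbital integral of $\tilde f_v$ is a constant term, hence smooth.) So it is the normalized orbital integral of a function supported in the regular set.

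The value at $1$ is determined by the orbital integrals. By the construction above and the Weyl integration formula, every matching pair therefore satisfies
\begin{equation}\label{two}
f_v(1)=|n|_v^{3/2}\tilde f_v(1),\qquad\int_{H_v}f_v=\int_{H_v}\tilde f_v\,\theta_v .
\end{equation}
At almost all places we use the fundamental lemma \cite{Fli80,FK86}. It says that the Satake transform identifies the spherical Hecke algebras of $\wt H_v$ and $H_v$, and that corresponding functions match. By \eqref{two}, $\Theta_v$ corresponds to the trivial representation under this identification.

\emph{Step 2: comparison.} Let $\tilde f=\otimes\tilde f_v$ and $f=\otimes f_v$ match. Since $[H]=H(k)\bs H(\BA)$ is compact, the trace of $\tilde f$ is
\[
\Vol([H])\,\tilde f(1)+\frac12\sum_S\ \sum_{1\neq\gamma\in S(k)}\int_{S(k)\bs H(\BA)}\tilde f(g^{-1}\gamma g)\,dg,
\]
where $S$ runs over the conjugacy classes of maximal tori. The trace of $f$ is given by the same formula.

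The integral over $S(k)\bs S(\BA)$ kills the term of $\gamma$ unless $\gamma$ is central in every $\wt S(k_v)$. By \cite[\S0.1]{KP84}, this condition means that $\gamma\in S(k_v)^n$ for all $v$. (The statement for $\GL_2(k_v)$ applies to $\BD_v^\times$, since matching tori are conjugate in $\GL_2(\BK_v)$.) Write $S(k)$ as the norm one group of a quadratic extension $L/k$. By Kummer theory $\gamma=x^n$ for some $x\in L^\times$. Since $\Nm(\zeta)=\zeta^2$ for $\zeta\in\mu_n$, there is exactly one such $x$ in $S(k)$. The rational lift of $\gamma$ is then $x^*$.

By \eqref{match} and the product formula, the term of $\gamma=x^n$ for $\tilde f$ equals the term of $x$ for $f$. The identity terms agree by \eqref{two}. So the two traces are equal.

\emph{Step 3: separation.} Let $\Sigma$ be a large finite set of places. Vary the spherical functions outside $\Sigma$, and isolate the Hecke eigenvalues of the trivial representation by linear independence of characters \cite[Lemma 6.1]{LL79}. By weak approximation, the constants are the only contribution on the side of $H$. By \eqref{two},
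\[
\sum_{\pi}\operatorname{mult}(\pi)\tr\pi_\Sigma(\tilde f_\Sigma)=\prod_{v\in\Sigma}\int_{H_v}\tilde f_v\,\theta_v ,
\]
where $\pi$ runs over the genuine automorphic representations with $\pi_v=\Theta_v$ for $v\notin\Sigma$.

At each ramified place write $\theta_v=\sum_\tau a_v(\tau)\ch_\tau$, a finite sum over irreducible $\tau$ with $\sum_\tau|a_v(\tau)|^2=1$. At the other places $\Theta_v$ is unitary, being a component of a square integrable residue \cite[Theorem II.2.1]{KP84}. Applying linear independence again, we find that every product $\prod_va_v(\tau_v)$ over the ramified places is an automorphic multiplicity, hence a non-negative integer. Some product is non-zero, and all factors have absolute value at most one. So for each $v$ there is exactly one $\tau_v$ with $a_v(\tau_v)\neq0$, and $|a_v(\tau_v)|=1$. Since $\theta_v(1)>0$, we get $a_v(\tau_v)=1$. This proves the theorem for $d=1$.

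\emph{Step 4: general $c$.} Choose $c_0$ with $4c_0+1\equiv0\pmod n$. The cocycles of $\wt D^\times$ for $c$ and $c_0$ differ by $(\Nrd\,g,\Nrd\,h)^{c-c_0}$, and $\gcd(n,c-c_0)=n/d$. Consider the extension of $F^\times$ with cocycle $(x,y)^{c-c_0}$. Its center lies over $F^{\times d}$, and it has a unique irreducible genuine representation $\Lambda$ on which the standard lift of $F^{\times d}$ acts trivially. This has dimension $d|d|^{-1/2}$, and its character vanishes off the center.

Tensor the representation constructed for $c_0$ with $\Lambda\circ\Nrd$. Its character is supported over the elements $x^nz$ with $z^2\in F^{\times d}$, that is, with $z\in Z_0$. As $(y,y)=1$ for odd $n$, its value at $x^*s(z)$ is $|n|^{-1/2}d|d|^{-1/2}\Delta(x)/\Delta(x^n)$. So the character is $\theta$. The representation is irreducible because $\CE(|\theta|^2)=1$.
\end{proof}

\begin{cor}\label{splitD}
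In the split case with $n$ odd, $\dim\Hom_{D^\times}(\sigma^D\otimes\Pi^D,\BC)=\nu_n(\sigma^D)$.
\end{cor}
\begin{proof}
The dimension is $\CE(\ch_{\sigma^D}|\theta|^2)$. Apply Lemma \ref{power} and \eqref{FS}.
\end{proof}

This completes the proofs of Theorems \ref{Main3}, \ref{MainN} and \ref{IntroTheta}.

\subsection{Applications}
We now take $n=3$ and $c=2$, so that $d=1$.

\begin{cor}\label{mass}
Let $F$ be a $p$-adic field containing $\mu_3$. Then
\[
\sum_{\varepsilon(\sigma,\Sym^3)=-1}\dim\sigma^D=|3|^{-3},
\]
where $\sigma$ runs over the irreducible square integrable representations of $\PGL_2(F)$.
\end{cor}
\begin{proof}
By Theorem \ref{Main3} the sum is $\dim\Pi^D=\theta(1)^2$.
\end{proof}

The only special representation in the sum is $\St$, which contributes $1$. For $p\neq3$ it is therefore the only term, in agreement with the computation in \cite[Appendix A]{CFS25}. For $p=3$, the corollary shows that there are always supercuspidal representations of multiplicity zero, and only finitely many.

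\begin{cor}\label{nonvan}
Let $k\supset\mu_3$ be a number field and $\Sigma$ a non-empty finite set of finite places, which may divide $3$. For $v\in\Sigma$ let $\sigma_v^\circ$ be an irreducible supercuspidal representation of $\PGL_2(k_v)$. The following are equivalent.
\begin{enumerate}
\item $\varepsilon(\sigma_v^\circ,\Sym^3)=1$ for all $v\in\Sigma$.
\item There is a cuspidal representation $\sigma$ of $\PGL_2(\BA)$ with $\sigma_v\cong\sigma_v^\circ$ for all $v\in\Sigma$, whose co-period against $\Theta\otimes\Theta^\vee$ is non-zero. Here $\Theta=\otimes_v\Theta_{k_v}$ is the residual cubic theta representation.
\end{enumerate}
Any $\sigma$ as in (2) satisfies $L(1/2,\sigma,\Sym^3)\neq0$.
\end{cor}
\begin{proof}
A non-zero global co-period gives non-zero local functionals, so (2) implies (1) by Theorem \ref{Main3}. Conversely, under (1) each $\sigma_v^\circ\cong(\sigma_v^\circ)^\vee$ is a quotient of $\Theta_v\otimes\Theta_v^\vee$, again by Theorem \ref{Main3}. Prasad's globalization lemma \cite[Lemma 1]{Pra07}, applied as in the proof of \cite[Theorem 1.3]{CFS25}, then gives (2). The last assertion is the theorem of \cite{GJR01}.
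\end{proof}

\end{document}
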